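\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Berk}{\mathit{Berk}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\an}{\mathit{an}}
\newcommand{\Diag}{\mathcal{D}}

\title{The differential Berkovich space as a single tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giansiracusa and Mereta proved that the differential Berkovich space of a system of algebraic differential equations is the inverse limit of all tropicalizations of the system. We show that one tropicalization is enough. Over a separable non-archimedean field of characteristic zero, such as $\mathbb{C}_p$, every system with power series coefficients can be enlarged, without changing its solutions, to a system whose tropical solution set is homeomorphic to the differential Berkovich space. The enlargement uses one new independent variable. We prove that the enlargement, the new variable and separability are all necessary in general. For ordinary equations over a nontrivially normed field, the new variable is not needed on the locus of convergent solutions, and in residue characteristic zero we determine exactly when it is needed globally.
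\end{abstract}

\maketitle

\section{Introduction}

Tropicalization replaces a variety over a non-archimedean field by the set of norms of the coordinates of its points. One choice of coordinates loses much information, but Payne \cite{Payne} proved that the inverse limit over all choices is the Berkovich analytification. His theorem has been extended to smaller systems of embeddings \cite{FGP}, to tropical schemes \cite{GG} and to band schemes \cite{KMS}. The limit is essential here. A tropicalization is a finite polyhedral complex, while the analytification of a line already has infinitely many branches. One can only ask a single tropicalization to preserve a part of the space, such as a skeleton \cite{BPR}.

The tropical study of algebraic differential equations began with Grigoriev \cite{Grigoriev}, whose theory records the support of a power series solution. Its fundamental theorem was proved in \cite{AGT} for ordinary equations and in \cite{FGH} for partial ones. Giansiracusa and Mereta \cite{GM} refined the theory so that it records the norms of the coefficients. This refinement was extended to partial equations in \cite{Mereta}, and its fundamental theorem is due to Gallinaro and Mereta \cite{GaM}. The main theorem of \cite{GM} is a differential version of Payne's: the differential Berkovich space of a differential algebra is in bijection with the inverse limit of the tropical solution sets of all its finite presentations.

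There is a reason to expect more in the differential setting, namely that one unknown function has infinitely many Taylor coefficients. Consider the equation $x'=0$ over $\mathbb{C}_p$, whose differential Berkovich space is the analytic affine line. If $(c_j)$ is a dense sequence in $\mathbb{C}_p$, then the coefficients of
\[
y=\frac{x}{1-t}-\sum_j c_jt^j
\]
are the functions $x-c_j$, and their norms determine a point of that line. In this paper we find out how far this phenomenon extends.

\subsection{Results}
Let $K$ be a field of characteristic zero with a non-archimedean norm, and let $A$ be a finitely generated differential algebra over $k=K[[t_1,\dots,t_m]]$. We write $\Berk(A)$ for its differential Berkovich space with values in tropical power series, which for $m=1$ is the primary example of \cite{GM}. The formal solutions of $A$ are parametrized by the spectrum of $B=A/(t_1,\dots,t_m)A$.

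A finite presentation $\alpha$ of $A$ has a tropical solution set $\Sol(\alpha)$. We call $\alpha$ \emph{faithful} if the map $\Berk(A)\to\Sol(\alpha)$ is a homeomorphism. A \emph{modification} of $A$ is obtained by adding finitely many unknowns, equations and possibly independent variables, in such a way that every solution extends uniquely. It has the same differential Berkovich space as $A$. Precise definitions are in Section \ref{sec:berk}.

Our main result says that the only obstruction to replacing the inverse limit by one tropicalization is the evident topological one.

\begin{thmA}\label{A}
The following are equivalent.
\begin{enumerate}
\item Some modification of $A$ has a faithful finite presentation.
\item $\Berk(A)$ is second countable.
\item $K$ has a countable dense subset, or $B$ is algebraic over $K$.
\end{enumerate}
When they hold, one new independent variable and $5m$ new unknowns suffice, and a point of $\Berk(A)$ is determined by the tropicalization of just one of these unknowns.
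\end{thmA}

The added equations can be chosen with convergent coefficients (Proposition \ref{prop:convergence}). For countable $K$ the result also holds scheme-theoretically: one finite presentation does the work of the universal presentation of \cite{GM} for power series over every idempotent semiring of coefficients (Theorem \ref{thm:semiring}).

Neither the modification nor the new variable can be omitted from Theorem \ref{A}. For $m=1$, call a modification \emph{ordinary} if it has no new independent variable. Call $A$ \emph{underdetermined} if some $a\in A$ satisfies no nonzero differential equation over $k$ that is valid for all solutions of $A$ over all field extensions of $K$. The free algebra $k\{x\}$ is an example.

\begin{thmA}\label{B}
\begin{enumerate}
\item If $A$ is defined by a homogeneous linear system with two linearly independent solutions, such as $x''=0$, then no finite presentation of $A$ is faithful.
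\item If $m=1$ and $A$ is underdetermined, then no ordinary modification of $A$ has a faithful finite presentation.
\end{enumerate}
\end{thmA}

Much can nevertheless be done with ordinary equations alone. Say that $A$ is \emph{finitely determined} if, for some $M$, any two solutions over the same field that agree modulo $t^M$ are equal. Every system of the form $x_i'=P_i(t,x_1,\dots,x_n)$ has this property.

\begin{thmA}\label{C}
Let $m=1$, let $K$ be separable and nontrivially normed, and let $x_1,\dots,x_n$ generate $A$.
\begin{enumerate}
\item For every $\sigma$-compact $Z\subset\Berk(A)$, such as the set of all convergent points, there are $g_0,\dots,g_n\in k$ such that adding the single equation
\[
y'=(g_0+g_1x_1+\dots+g_nx_n)\,y,\qquad y(0)=1,
\]
gives a presentation whose tropicalization embeds $Z$.
\item If $A$ is finitely determined, then some ordinary modification of $A$ has a faithful finite presentation.
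\item If $K$ has residue characteristic zero, then such a modification exists if and only if $A$ is not underdetermined.
\end{enumerate}
\end{thmA}

Here and below, separable means having a countable dense subset. Regarding the coordinates on a variety as unknown constants, we obtain a replacement for Payne's limit.

\begin{corA}\label{D}
Over a separable nontrivially normed field of characteristic zero, the Berkovich analytification of any affine variety is homeomorphic to the tropical solution set of a system of ordinary differential equations.
\end{corA}

The series $g_i$ in Theorem \ref{C} may diverge. We also do not know whether part (3) holds in residue characteristic $p$. For a system that is neither finitely determined nor underdetermined, our ordinary modification is then only shown to be faithful away from points with a $p$-adic Liouville exponent (Remark \ref{rem:liouville}). Theorem \ref{A} has no such restriction.

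Several ingredients have antecedents. The role of separability for Berkovich spaces was pointed out in \cite{HLP}. Encoding conditions on coefficients by partial differential equations with Euler operators goes back to Denef and Lipshitz \cite{DL}. The induction in Section \ref{sec:compact} follows the pattern of the classical constructions of universal Taylor series (see \cite{GE}), and Lemma \ref{lem:indicial} is a form of a lemma of Hurwitz \cite{Hurwitz,DL}.

\section{The differential Berkovich space}\label{sec:berk}

The norm on $K$ may be trivial and need not be complete. We write $t=(t_1,\dots,t_m)$, and $\partial_i$ for the derivations.

\subsection{Tropical power series}
Let $\T$ be $[0,\infty)$ with $a\oplus b=\max(a,b)$ and the usual product. We give $\T[[t]]$ the product topology and the tropical differentials $d_i(t^j)=|j_i|\,t^j/t_i$. For a normed extension $L$ of $K$, taking norms of coefficients gives a map $\trop\colon L[[t]]\to\T[[t]]$, and $\trop\circ\partial_i=d_i\circ\trop$.

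As in \cite{GM}, a \emph{seminorm} on a ring is a multiplicative map $v$ to an idempotent semiring with $v(0)=0$, $v(\pm1)=1$ and $v(a+b)\le v(a)\oplus v(b)$. A finite sum \emph{tropically vanishes} if deleting any one summand leaves it unchanged. If $\sum a_\nu=0$, then $\bigoplus v(a_\nu)$ tropically vanishes.

Fix a surjective homomorphism of semirings $\pi\colon\T[[t]]\to S_0$ such that
\begin{enumerate}
\item[(i)] the constant term map $\T[[t]]\to\T$ factors as $\varepsilon\circ\pi$;
\item[(ii)] $\pi\circ\trop$ is multiplicative on $L[[t]]$, and hence a seminorm, for every $L$.
\end{enumerate}

\begin{example}
We may let $\pi$ record the lexicographically least exponent of a series together with its coefficient. For $m=1$ this is the pair $\T[[t]]\to\T_2$ of \cite{GM}, with $\T_2$ replaced by the image. Other choices are the weighted Newton polyhedron used in \cite{GaM}, and the constant term itself. We will see that the choice does not matter.
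\end{example}

\begin{definition}[\cite{GM}]
$\Berk(A)$ is the set of maps $\widetilde w\colon A\to\T[[t]]$ that commute with the differentials, restrict to $\trop$ on $k$, and make $\pi\circ\widetilde w$ a seminorm.
\end{definition}

We give $\Berk(A)$ the topology of pointwise convergence on $A$.

\subsection{Formal solutions}
For $a\in A$ and $j\in\N^m$, let $a_j\in B$ be the class of $\partial^ja/j!$. We call the $a_j$ the \emph{Taylor coefficients} of $a$. The map $a\mapsto\sum a_jt^j$ is a homomorphism of differential $k$-algebras $A\to B[[t]]$. A \emph{solution over} a $K$-algebra $R$ is a homomorphism of differential $k$-algebras $A\to R[[t]]$. By Taylor's formula, each solution is induced by a unique $K$-algebra homomorphism $B\to R$. If $x_1,\dots,x_n$ generate $A$, then their Taylor coefficients $x_{i,j}$ generate $B$.

Let $(\Spec B)^\an$ be the space of seminorms $w\colon B\to\T$ extending the norm of $K$. Each $w$ makes the fraction field $L_w$ of $B/\ker w$ a normed field, and gives a solution $\varphi_w$ over $L_w$.

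\begin{proposition}\label{prop:berk}
The formula $\widetilde w(a)=\bigoplus_j w(a_j)t^j$ defines a homeomorphism $(\Spec B)^\an\to\Berk(A)$.
\end{proposition}
\begin{proof}
The formula says that $\widetilde w=\trop\circ\varphi_w$, which lies in $\Berk(A)$ by (ii). Conversely, given $\widetilde w$, let $w(a)$ be the constant term of $\widetilde w(a)$. By (i) this is a seminorm. It vanishes on each $t_i$, so it factors through $B$. Comparing constant terms in $d^j\widetilde w(a)=\widetilde w(\partial^ja)$ shows that the coefficient of $t^j$ in $\widetilde w(a)$ is $w(a_j)$. Both topologies are that of pointwise convergence on $B$.
\end{proof}

From now on we identify these two spaces.

\subsection{Tropicalizations}
A \emph{finite presentation} is a surjection $\alpha\colon k\{x_1,\dots,x_n\}\to A$ from a ring of differential polynomials. Its tropical solution set $\Sol(\alpha)$ consists of the $C\in\T[[t]]^n$ such that
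\begin{equation}\label{eq:sol}
\bigoplus_\mu \pi(\trop\,P_\mu)\,\pi(C^\mu)
\end{equation}
tropically vanishes for every $P=\sum P_\mu x^\mu\in\ker\alpha$. Here $C^\mu$ is the result of substituting $d^jC_i$ for $\partial^jx_i$ in the monomial $x^\mu$. Let $\trop_\alpha\colon\Berk(A)\to\T[[t]]^n$ send $w$ to $(\widetilde w(x_i))_i$.

The description of the image in the next proposition is a version of the fundamental theorem of \cite{GaM}. We need it without extension of scalars, so we include a proof, using a standard argument (compare \cite{EKL}).

\begin{proposition}\label{prop:proper}
The map $\trop_\alpha$ is continuous, proper and closed, and its image is $\Sol(\alpha)$.
\end{proposition}
\begin{proof}
Continuity is clear. On the preimage of a compact set each $x_{i,j}$ is bounded, so each $f\in B$ is bounded by some $c_f$. The preimage is therefore a closed subset of $\prod_f[0,c_f]$, and is compact. A proper map to a metrizable space is closed.

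If $C=\trop_\alpha(w)$, then the summands of \eqref{eq:sol} are the seminorms of the terms of $P(\varphi_w)=0$. Hence $C\in\Sol(\alpha)$.

Conversely, let $C\in\Sol(\alpha)$, with coefficients $C_{i,j}$. Write $B=K[X_{i,j}]/I$. The ideal $I$ is the image of $\ker\alpha$ under $t\mapsto0$, $\partial^jx_i\mapsto j!X_{i,j}$. Applying $\varepsilon$ to \eqref{eq:sol} shows that no element of $I$ has a unique nonzero term of largest norm when $X_{i,j}$ is given the norm $C_{i,j}$. This property persists when we set the variables with $C_{i,j}=0$ equal to zero and invert the others. We obtain an ideal $I'$ in a Laurent polynomial ring, and $\|1-f\|\ge1$ for all $f\in I'$, where $\|\cdot\|$ is the Gauss norm with radii $C_{i,j}$.

The completion of the quotient by $I'$ is thus a nonzero Banach ring, so it has a bounded multiplicative seminorm $w$ by \cite[Theorem 1.2.1]{Berkovich}. For a monomial $u$ with coefficient in $K^\times$ we have $w(u)\le\|u\|$ and $w(u^{-1})\le\|u\|^{-1}$, so $w(u)=\|u\|$. In particular $w$ extends the norm of $K$, and so is non-archimedean. It gives a point of $\Berk(A)$ with $\trop_\alpha(w)=C$.
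\end{proof}

\begin{definition}
We say that $\alpha$ is \emph{faithful over} $Z\subset\Berk(A)$ if each point of $Z$ is the only point in its fibre of $\trop_\alpha$.
\end{definition}

Since $\trop_\alpha$ is closed, it then maps $Z$ homeomorphically onto its image. In particular, $\alpha$ is faithful as soon as $\trop_\alpha$ is injective.

\begin{remark}\label{rem:dense}
If $K$ is separable, it has a countable dense subfield $K_0$. Suppose that $B_0\subset B$ is generated over $K$ by a countable set. The $K_0$-algebra generated by this set is countable. The values of $w$ on it determine $w$ on $B_0$, as one sees by approximating the coefficients of a polynomial.
\end{remark}

\subsection{Modifications}
\begin{definition}
A \emph{modification} of $A$ is a finitely generated differential algebra $A'$ over $K[[t_1,\dots,t_{m'}]]$, with $m'\ge m$, and a homomorphism of differential $k$-algebras $A\to A'$ such that the image is killed by $\partial_i$ for $i>m$ and the induced map
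\[
B\to A'/(t_1,\dots,t_{m'})A'
\]
is an isomorphism.
\end{definition}

Proposition \ref{prop:berk} then identifies $\Berk(A')$ with $\Berk(A)$. To construct $A'$ we will add unknowns and equations to a presentation of $A$, including the equations that make the old unknowns independent of any new variable. By Yoneda's lemma, the result is a modification if every solution of $A$ over every $K$-algebra extends uniquely to a solution of $A'$.

\section{Tropicalization with one new variable}

Let $s$ be a new independent variable and put $q=m+1$. Theorem \ref{A} will follow from the fact that any countable list of functions on the scheme of solutions occurs among the coefficients of a single unknown.

\subsection{Diagonals}
For a $K$-algebra $R$ and $F\in R[[t,s]]$, define
\[
\Diag(F)=\sum_{N\ge0}F_{N,\dots,N}\,s^{qN},
\]
where $F_{N,\dots,N}$ is the coefficient of $(t_1\cdots t_ms)^N$. We need differential equations that compute $\Diag(F)$ and leave no freedom in the auxiliary unknowns. Put $\Delta_i=t_i\partial_i-s\partial_s$.

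\begin{lemma}\label{lem:diag}
Consider unknowns $D_i,O_i,H_i,E_i,V_i$ for $1\le i\le m$, and write $D_0=F$ and $E_0=D_m$. The system
\begin{equation}\label{eq:diag}
\begin{aligned}
D_{i-1}&=D_i+t_iO_i+\Delta_i\big((t_i-s)H_i\big), &\quad \Delta_iD_i=\Delta_iO_i&=0,\\
E_{i-1}&=E_i+(t_i-s)V_i, & \partial_iE_i&=0
\end{aligned}
\end{equation}
has a unique solution in $R[[t,s]]$, and this solution has $E_m=\Diag(F)$.
\end{lemma}
\begin{proof}
Fix $i$, write $u=t_i$, and let $R'$ be the power series ring over $R$ in the other $t_j$. The operator $\Delta_i$ multiplies $u^as^b$ by $a-b$. Its kernel is therefore $W=R'[[us]]$, and its image is a complement to $W$. Setting $u=s$ and separating even and odd powers of $s$ gives a second decomposition,
\[
R'[[u,s]]=W\oplus uW\oplus(u-s)R'[[u,s]].
\]
So $\Delta_i$ maps the sum of the last two summands bijectively onto its image. Also $\Delta_i(uO)=uO$ for $O\in W$, and neither $u$ nor $u-s$ is a zero divisor.

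It follows that the first line of \eqref{eq:diag} determines $D_i,O_i,H_i$ uniquely from $D_{i-1}$, and that $D_i$ consists of the terms of $D_{i-1}$ in which $t_i$ and $s$ have equal exponents. The second line determines $E_i$ and $V_i$ uniquely, and $E_i$ is obtained from $E_{i-1}$ by setting $t_i=s$.
\end{proof}

\subsection{Listing functions of the solutions}

\begin{proposition}\label{prop:list}
Let $x_1,\dots,x_n$ generate $A$, and let $\Sigma\subset B$ be countable. There is a modification of $A$ over $K[[t,s]]$, generated by the $x_i$ and $5m$ further elements, such that one of these, $y$, has every element of $\Sigma$ as a Taylor coefficient infinitely many times.
\end{proposition}
\begin{proof}
Put $x_0=1$. Each element of $\Sigma$ is a polynomial in the $x_{i,j}$. We can therefore find a sequence $f_0=x_{0,0}=1,f_1,f_2,\dots$ in $B$ that contains each element of $\Sigma$ infinitely often, and in which each term is designated as one of two kinds:
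\begin{enumerate}
\item an \emph{input}, $f_l=x_{i,j}$ for some $i=i(l)$ and $j=j(l)$;
\item a \emph{quadratic step}, $f_l=\sum_{a\le b<l}c_{lab}(2-\delta_{ab})f_af_b$ with $c_{lab}\in K$.
\end{enumerate}
Here $\delta_{ab}$ is the Kronecker symbol. Quadratic steps include linear combinations because $f_0=1$.

Choose positive integers $N_l$ with $N_l\ge2qN_{l-1}$, and with $N_l$ at least as large as each entry of $j(l)$ when $f_l$ is an input. The sums $N_a+N_b$ with $a\le b$ are then distinct. Write $T=t_1\cdots t_m$, and define elements of $K[[t,s]]$ by
\[
g_i=\sum_{\substack{l\text{ input}\\ i(l)=i}}T^{N_l}t^{-j(l)}s^{N_l},\qquad
h=\sum_{l\text{ quadratic}}\ \sum_{a\le b<l}c_{lab}\,T^{N_l}s^{N_l-q(N_a+N_b)}.
\]
To the equations of $A$ add $\partial_sx_i=0$ and the system \eqref{eq:diag}, taking
\[
F=\sum_{i=0}^ng_ix_i+hy^2,\qquad y=E_m.
\]

Fix a solution of $A$ over $R$, and keep the names $x_{i,j}$ and $f_l$ for their images in $R$. By Lemma \ref{lem:diag}, its extensions correspond bijectively to the series $y\in R[[s]]$ with $y=\Diag(F)$. Writing $[s^N]$ for the coefficient of $s^N$, this equation reads
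\[
y=\sum_{l\text{ input}}f_l\,s^{qN_l}+\sum_{l\text{ quadratic}}s^{qN_l}\sum_{a\le b<l}c_{lab}\,[s^{q(N_a+N_b)}]\,y^2 .
\]
Any solution has the form $y=\sum y_ls^{qN_l}$. For a series of this form,
\[
[s^{q(N_a+N_b)}]\,y^2=(2-\delta_{ab})y_ay_b.
\]
By induction on $l$, the equation holds if and only if $y_l=f_l$ for all $l$. Thus we have a modification, and the Taylor series of $y$ is $\sum f_ls^{qN_l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (3). We claim that there is a countable set $\Sigma\subset B$ such that a point $w$ is determined by its values on $\Sigma$. For separable $K$ this is Remark \ref{rem:dense}. If $B$ is algebraic over $K$, it is a countable union of finite-dimensional subalgebras. Each of these has only finitely many seminorms extending the norm of $K$, and finitely many elements tell them apart. This proves the claim.

Apply Proposition \ref{prop:list} to $\Sigma$. Then $\widetilde w(y)$ determines $w$, so the resulting presentation is faithful by Proposition \ref{prop:proper}. This proves (1) and the last sentence of the theorem.

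Statement (1) implies (2) because a countable product of copies of $\T$ is second countable.

Finally, suppose that (3) fails. Then there are $\rho>0$ and an uncountable set $\Gamma\subset K$ whose elements are at mutual distance at least $\rho$. There is also an element $b\in B$ transcendental over $K$, and hence a prime ideal $\mathfrak p\subset B$ with $\mathfrak p\cap K[b]=0$. For $c\in\Gamma$, the Gauss norm on $K(b)$ with $|b-c|=\rho/2$ extends to the residue field of $\mathfrak p$. So the open sets $\{w: w(b-c)<\rho\}$, for $c\in\Gamma$, are nonempty. They are pairwise disjoint, so (2) fails.
\end{proof}

\subsection{Convergence}
\begin{proposition}\label{prop:convergence}
In Proposition \ref{prop:list} we can arrange that the coefficients of the added equations converge on the open unit polydisc. We can also arrange that, for $0<r\le1$, a solution of $A$ over a normed field converges on the open polydisc of radius $r$ if and only if its extension does.
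\end{proposition}
\begin{proof}
We are free to take each $N_l$ as large as we like. For $l\ge1$, require that $|c_{lab}|\le2^{N_l/l}$, and that $w(f_l)\le2^{N_l/l}$ whenever $w(x_{i,j})\le l^{1+j_1+\dots+j_m}$ for all $i,j$. Then $h$ converges on the open unit polydisc. So do the $g_i$, whose coefficients are $0$ and $1$.

A solution converging on the polydisc of radius $r$ satisfies the above bounds on the $x_{i,j}$ for all large $l$. Hence $y$ converges on the open unit disc, and $F$ converges on the polydisc of radius $r$. By the proof of Lemma \ref{lem:diag}, the other unknowns are obtained from $F$ by sums, differences and the following operations: deleting terms, dividing each term by a nonzero integer bounded by its degree, setting $t_i=s$, replacing $s^2$ by $t_is$, and multiplying or exactly dividing by $t_i$ or $t_i-s$. Each operation shifts degrees by at most one, and increases the Gauss norm of a homogeneous component by at most a polynomial in its degree. So each preserves convergence. The converse is trivial.
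\end{proof}

\subsection{Other semirings of coefficients}
Let $|K|\subset\T$ be the semiring of values of the norm, and let $\Lambda$ be any idempotent semiring with a homomorphism $|K|\to\Lambda$. The constant term map $\Lambda[[t]]\to\Lambda$ is a tropical pair in the sense of \cite{GM}. Using it in place of $\pi$ defines sets $\Berk_\Lambda(A)$ and $\Sol_\Lambda(\alpha)$. The proof of Proposition \ref{prop:berk} identifies $\Berk_\Lambda(A)$ with the set of seminorms $B\to\Lambda$ compatible with the norm of $K$. In \cite{GM} such sets are described using a presentation with one generator for each element of $A$.

\begin{theorem}\label{thm:semiring}
If $K$ is countable, then some modification of $A$ over $K[[t,s]]$ has a finite presentation $\alpha$ such that the natural map $\Berk_\Lambda(A)\to\Sol_\Lambda(\alpha)$ is a bijection for every $\Lambda$.
\end{theorem}
\begin{proof}
The ring $B$ is countable, so we may apply Proposition \ref{prop:list} with $\Sigma=B$. Write $B$ as the quotient by an ideal $I$ of the polynomial ring on the Taylor coefficients of the resulting generators. Each $b\in B$ is the image of infinitely many of the variables, so the map is injective.

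For surjectivity we argue as for the universal tropicalization in \cite{GG,GM}. A point of $\Sol_\Lambda(\alpha)$ assigns values in $\Lambda$ to the variables so that every element of $I$ tropically vanishes. Let $w(b)$ be the value of a variable mapping to $b$. The binomials $X-X'$ in $I$ show that $w$ is well defined. The elements $X-c$ with $c\in K$ show that it is compatible with the norm. The elements $XX'-X''$ and $X+X'-X''$, in three distinct variables, show that it is multiplicative and ultrametric. So $w$ is a seminorm mapping to the given point.
\end{proof}

\section{Ordinary modifications}

In this section $m=1$. We write $\int$ for the primitive with constant term zero.

\subsection{Coefficients of an exponential}
Let $x_1,\dots,x_n$ be any elements of $A$, identified with their Taylor series, and put $x_0=1$. Let $B_0\subset B$ be the $K$-subalgebra generated by their coefficients $x_{i,j}$.

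\begin{lemma}\label{lem:exp}
Let $\eta\in1+tB_0[[t]]$, $f\in B_0$ and $M\in\N$. There are an integer $N>M$ and polynomials $h_0,\dots,h_n\in t^MK[t,\lambda]$ such that
\[
[t^N]\Big(\eta\cdot\exp\textstyle\int\sum_ih_ix_i\Big)=\lambda^Nf+(\text{terms of lower degree in }\lambda).
\]
\end{lemma}
\begin{proof}
For $a\ge1$ put
\[
I_{i,a}=\int t^{a-1}x_i=\sum_{l\ge0}\frac{x_{i,l}}{a+l}\,t^{a+l}.
\]
We first express $f$ through coefficients of products of these series. Since $x_{0,0}=1$, we can write $f$ as a linear combination of monomials $x_{i_1,j_1}\cdots x_{i_e,j_e}$ of a common length $e\ge1$. For one such monomial put $\sigma=j_1+\dots+j_e$. Then
\[
[t^{\sigma+a_1+\dots+a_e}]\big(\eta I_{i_1,a_1}\cdots I_{i_e,a_e}\big)
=\sum_{l_1+\dots+l_e\le\sigma}\frac{\eta_{\sigma-l_1-\dots-l_e}\,x_{i_1,l_1}\cdots x_{i_e,l_e}}{(a_1+l_1)\cdots(a_e+l_e)},
\]
and the numerator with $l=j$ is our monomial. The rational functions $\prod_\kappa(a_\kappa+l_\kappa)^{-1}$ of $a$ are linearly independent. If we evaluate them at as many points $a$ as there are functions, the determinant is therefore a nonzero rational function of these points. Where it does not vanish, our monomial is a rational linear combination of the corresponding left-hand sides.

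Do this for each monomial, using separate points. We obtain indices $i_{\nu\kappa}$ and integers $\sigma_\nu\ge0$, for $1\le\nu\le r$ and $1\le\kappa\le e$, and a nonzero polynomial $\Theta$ with the following property. Whenever positive integers $a_{\nu\kappa}$ satisfy $\Theta(a)\ne0$, there are $c_\nu\in K$ with
\begin{equation}\label{eq:f}
f=\sum_\nu c_\nu\,[t^{\sigma_\nu+\sum_\kappa a_{\nu\kappa}}]\Big(\eta\prod_\kappa I_{i_{\nu\kappa},a_{\nu\kappa}}\Big).
\end{equation}

Next we gather these products into a single coefficient. For integers $N$ and $a_{\nu\kappa}$ to be chosen, put $b_\nu=N-\sum_\kappa a_{\nu\kappa}$ and
\[
H=\sum_\nu\Big(c_\nu\lambda^{b_\nu}t^{b_\nu-\sigma_\nu}+\sum_\kappa\lambda^{a_{\nu\kappa}}I_{i_{\nu\kappa},a_{\nu\kappa}}\Big).
\]
Expand $\exp H$ as the product of the exponentials of these $r(e+1)$ summands. The terms are indexed by multiplicities $\mu=(\mu_{\nu\kappa})$ with $0\le\kappa\le e$, where $\kappa=0$ refers to the summand containing $c_\nu$. The exponent $\omega_\mu$ of $\lambda$ in the term $\mu$ satisfies
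\[
\omega_\mu-N=\Big(\sum_\nu\mu_{\nu0}-1\Big)N+\sum_\nu\sum_{\kappa\ge1}(\mu_{\nu\kappa}-\mu_{\nu0})a_{\nu\kappa}.
\]
Call $\mu$ \emph{special} if this linear form in $(N,a)$ is identically zero. This means that $\mu_{\nu0}=\dots=\mu_{\nu e}=1$ for one $\nu$ and that all other multiplicities vanish.

Let $\bar\sigma=\max\sigma_\nu$, and choose $N$ and $a$ so that
\begin{enumerate}
\item[(a)] all the $a_{\nu\kappa}$ and $b_\nu-\sigma_\nu$ exceed both $M$ and $N/(e+2)$;
\item[(b)] $\Theta(a)\ne0$, and $\omega_\mu-N\notin\{0,1,\dots,(e+1)\bar\sigma\}$ for every non-special $\mu$ with at most $e+1$ factors.
\end{enumerate}
Condition (a) holds at all integer points with $N$ large in a small open cone around the ray $a_{\nu\kappa}=N/(e+1)$. These points are Zariski dense and (b) excludes only a hypersurface, so the choice is possible.

By (a) we have $H=\int\sum h_ix_i$ with $h_i\in t^MK[t,\lambda]$, and every term with more than $e+1$ factors has order greater than $N$ in $t$. A term with at most $e+1$ factors has order at least $\omega_\mu-(e+1)\bar\sigma$. By (b), if it is not special, then either its order exceeds $N$ or $\omega_\mu<N$. By \eqref{eq:f}, the special terms contribute exactly $\lambda^Nf$ to $[t^N](\eta\exp H)$.
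\end{proof}

\subsection{Faithfulness over $\sigma$-compact sets}\label{sec:compact}
For the rest of this section $K$ is separable and nontrivially normed.

\begin{proposition}\label{prop:universal}
Let $Z_1\subset Z_2\subset\cdots$ be subsets of $\Berk(A)$, and suppose that each $x_{i,j}$ is bounded on each $Z_l$. There are $g_0,\dots,g_n\in k$ such that, for $w\in\bigcup Z_l$, the norms $w(y_N)$ of the coefficients of
\[
y=\exp\textstyle\int\sum_ig_ix_i
\]
determine the restriction of $w$ to $B_0$.
\end{proposition}
\begin{proof}
Let $f_1,f_2,\dots$ list the countable subalgebra of $B_0$ from Remark \ref{rem:dense}, with each element repeated infinitely often. Start with $\eta^{(0)}=1$ and $N_0=0$. At stage $l$, apply Lemma \ref{lem:exp} to $\eta^{(l-1)}$, $f_l$ and $M=N_{l-1}$, and call the resulting integer $N_l$.

Every element of $B_0$ is bounded on $Z_l$. So we can give $\lambda$ a value $\lambda_l\in K^\times$ of such large norm that $\eta^{(l)}=\eta^{(l-1)}\exp\int\sum h_ix_i$ satisfies
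\[
w\big(\lambda_l^{-N_l}\,[t^{N_l}]\eta^{(l)}-f_l\big)\le1/l\qquad\text{for all }w\in Z_l.
\]
Let $g_i$ be the sum of the polynomials $h_i$ from all the stages, which converges $t$-adically. Later stages do not change the coefficients of degree at most $N_l$, so $y_{N_l}=[t^{N_l}]\eta^{(l)}$. If $f$ is in our list and $w\in\bigcup Z_l$, then
\[
w(f)=\lim\,|\lambda_l|^{-N_l}w(y_{N_l}),
\]
where $l$ runs through the indices with $f_l=f$.
\end{proof}

To adjoin $y$ to $A$, we write $y=1+tu$ and add the unknown $u$ with the equation
\begin{equation}\label{eq:u}
(tu)'=\Big(\sum_ig_ix_i\Big)(1+tu).
\end{equation}
This has a unique solution over any $K$-algebra, so it defines an ordinary modification. The tropicalization of $u$ determines that of $y$.

\begin{proof}[Proof of Theorem \ref{C}(1) and (2)]
(1) Here $B_0=B$. The set $Z$ lies in an increasing union of sets of the form
\[
Z_l=\{w: w(x_{i,j})\le R_{l,j}\text{ for all }i,j\}.
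\]
Apply Proposition \ref{prop:universal} and add \eqref{eq:u}. Suppose that $w\in Z$ and that $w'$ gives the same tropicalizations of $x_1,\dots,x_n,u$. Then $w'$ lies in the same $Z_l$ as $w$, and so $w'=w$. The presentation is thus faithful over $Z$.

The convergent points, at which all the $\widetilde w(x_i)$ have positive radius of convergence, form the union of the sets $Z_l$ with $R_{l,j}=l^{j+1}$. These sets are compact by Proposition \ref{prop:proper}.

(2) Let $M$ be as in the definition of finitely determined. Add unknowns $z_{ij}$ and $u_i$ with
\[
z_{ij}'=0,\qquad x_i=\sum_{j<M}z_{ij}t^j+t^Mu_i.
\]
This is an ordinary modification in which the Taylor series of $z_{ij}$ is the constant $x_{i,j}$. Apply Proposition \ref{prop:universal} to the elements $z_{ij}$ and the sets $Z_l=\{w: w(x_{i,j})\le l\text{ for }j<M\}$, which cover $\Berk(A)$. After adding \eqref{eq:u}, the tropicalization determines $w$ on the algebra $B_0$ generated by the $x_{i,j}$ with $j<M$.

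By hypothesis $\Spec B\to\Spec B_0$ is injective on points with values in any field. It is therefore injective with purely inseparable residue field extensions, and these are trivial in characteristic zero. So $w$ is determined by its restriction to $B_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Given an affine variety $V$, let $A=k\otimes_KK[V]$ with the derivation acting trivially on $K[V]$. Then $B=K[V]$, and $\Berk(A)=V^\an$ is $\sigma$-compact. Apply Theorem \ref{C}(1) with $Z=V^\an$ and Proposition \ref{prop:proper}.
\end{proof}

\subsection{Indicial polynomials}
The following lemma does not involve the norm.

\begin{lemma}\label{lem:indicial}
Let $L\supset K$ be a field, $P\in k\{x_1,\dots,x_n\}$ and $\varphi\in L[[t]]^n$. Fix $i$, and suppose that the series $p_r=(\partial P/\partial x_i^{(r)})(\varphi)$ are not all zero. Then there are $e\in\mathbb{Z}$, $J\ge1$ and a polynomial $\chi$ over $L$ with no integer root $\ge J$, with the following property. If $\psi\equiv\varphi\bmod t^J$, $j\ge J$ and $\delta\equiv ct^j\bmod t^{j+1}$, then adding $\delta$ to $\psi_i$ changes $P(\psi)$ by
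\[
c\,\chi(j)\,t^{j+e}\quad\bmod t^{j+e+1}.
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the order of $P$, and put
\[
e=\min_r(\mathrm{ord}\,p_r-r),\qquad\chi(z)=\sum_r\big([t^{e+r}]p_r\big)\,z(z-1)\cdots(z-r+1).
\]
Then $\chi\ne0$. Take $J$ larger than $e+2\rho$ and than the integer roots of $\chi$. The partial derivatives of $P$ at $\psi$ agree with the $p_r$ modulo $t^{J-\rho}$, and $J-\rho>e+r$. So the part of the change that is linear in $\delta$ has the stated form. The rest has order at least $2(j-\rho)>j+e$.
\end{proof}

Suppose that $A$ is generated by $x_1,\dots,x_n$ and is not underdetermined. Fix nonzero differential polynomials $P_i$ in one unknown such that $P_i(x_i)=0$ at every solution over a field. For $w\in\Berk(A)$, consider the nonzero iterated partial derivatives of $P_i$, including $P_i$ itself, that vanish at $\varphi_w(x_i)$. Choose one of least degree, $Q_i$. It is not in $k$, and its nonzero first partial derivatives do not vanish at $\varphi_w(x_i)$. So Lemma \ref{lem:indicial} applies and gives a polynomial $\chi_i$ over $L_w$. Call $w$ \emph{tame} if the $Q_i$ can be chosen so that $\liminf_j|\chi_i(j)|^{1/j}>0$ for all $i$.

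\begin{proposition}\label{prop:tame}
The tame points lie in a $\sigma$-compact subset of $\Berk(A)$. In residue characteristic zero every point is tame.
\end{proposition}
\begin{proof}
Let $w$ be tame, fix $i$, and write $\varphi_w(x_i)=\sum\xi_jt^j$. Applying Lemma \ref{lem:indicial} to the truncations of this series gives
\[
\chi_i(j)\,\xi_j=-[t^{j+e}]\,Q_i(\xi_0+\dots+\xi_{j-1}t^{j-1})\qquad(j\ge J).
\]
The right side is a polynomial over $K$ in $\xi_0,\dots,\xi_{j-1}$ that depends only on $Q_i$, $e$ and $j$. Choose an integer $C$ with $|\xi_j|\le C$ for $j<J$ and $|\chi_i(j)|\ge C^{-j}$ for $j\ge J$. By induction, $|\xi_j|$ has a bound that depends only on $j$ and on $(Q_i,e,J,C)$. There are only countably many such quadruples. Each choice of one for every $i$ confines $w$ to a compact set, by Proposition \ref{prop:proper}.

In residue characteristic zero, distinct integers are at distance $1$. Extend the norm to an algebraic closure of $L_w$. For each root $\gamma$ of $\chi_i$ we then have $|j-\gamma|\ge1$ for all but at most one $j$, so $w$ is tame.
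\end{proof}

Together with Theorem \ref{C}(1), this proves the sufficiency in Theorem \ref{C}(3). The necessity is Theorem \ref{B}(2), which is proved in the next section.

\begin{remark}\label{rem:liouville}
In residue characteristic $p$, we still obtain an ordinary modification that is faithful over all tame points. At any other point, some $\chi_i$ has a root $\gamma\notin\N$ with $\liminf_j|j-\gamma|^{1/j}=0$, that is, a $p$-adic Liouville number. We do not know whether an ordinary modification can always be made faithful over these points too.
\end{remark}

\section{The failure of faithfulness}

In this section the norm on $K$ is again arbitrary.

\subsection{Linear systems}
\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $\varphi_1,\varphi_2$ be linearly independent solutions over $K$. Then $z_1\varphi_1+z_2\varphi_2$ is a solution over $K[z_1,z_2]$, and it gives a surjection $B\to K[z_1,z_2]$. The generators of any finite presentation are differential polynomials of degree at most $e$ in the original unknowns, for some $e\ge1$. All their Taylor coefficients therefore map to polynomials of degree at most $e$.

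Consider two seminorms on $K[z_1,z_2]$, namely the Gauss norm of $f(z_1,z_2)$ and the Gauss norm of $f(z,z^{e+1})$, both with radii $1$. They agree in degree at most $e$, because the substitution sends distinct monomials of such degrees to distinct powers of $z$. They differ on $z_2-z_1^{e+1}$. We obtain two points of $\Berk(A)$ with the same tropicalization.
\end{proof}

\subsection{Underdetermined systems}
The idea here is that a free function can have coefficients that grow so quickly that each one hides all of its predecessors. We use two classical facts about ordinary differential polynomials over a differential field of characteristic zero \cite[Chapters I and II]{Ritt}.
\begin{enumerate}
\item A radical differential ideal is a finite intersection of prime differential ideals.
\item A prime differential ideal $\mathfrak p$ has a characteristic set for the ordering $x_1<\dots<x_n$. Its members have distinct classes, where the class of a polynomial is the largest $i$ such that it involves $x_i$. No nonzero element of $\mathfrak p$ is reduced with respect to this set. Its initials and separants lie outside $\mathfrak p$, and a zero of the set at which they do not vanish is a zero of $\mathfrak p$.
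\end{enumerate}

\begin{proof}[Proof of Theorem \ref{B}(2)]
An ordinary modification of $A$ has the same solutions as $A$, so it is also underdetermined. It therefore suffices to show that a presentation $\alpha$ of $A$, with generators $x_1,\dots,x_n$, is not faithful.

\emph{Step 1: a general solution.}
Let $\mathfrak a\subset K((t))\{x_1,\dots,x_n\}$ be the radical differential ideal of polynomials vanishing at all solutions of $A$ over fields. Write it as an irredundant intersection of primes. Let $a\in A$ satisfy no equation valid for all solutions. If $a$ satisfied a nonzero equation modulo each prime, then the product of these equations, with denominators cleared, would be valid for all solutions. So the quotient by one of the primes, $\mathfrak p$, has positive differential transcendence degree. Renumber so that $x_1,\dots,x_q$ is a differential transcendence basis, with $q\ge1$.

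For $i>q$ choose a nonzero $Q_i\in\mathfrak p\cap k\{x_1,\dots,x_q,x_i\}$ of least degree. It involves $x_i$, and its nonzero first partial derivatives lie outside $\mathfrak p$. A characteristic set of $\mathfrak p$ has no member of class at most $q$. It has a member $F_i$ of each class $i>q$, since otherwise $Q_i$ would be reduced. Clearing denominators, we take $F_i\in k\{x_1,\dots,x_i\}$.

Let $H\notin\mathfrak p$ be the product of the initials and separants of the $F_i$ and the nonzero first partial derivatives of the $Q_i$. Choose $G\notin\mathfrak p$ lying in all the other primes. As $GH\notin\mathfrak a$, there is a solution $\varphi\in L[[t]]^n$ over some field $L$ with $G(\varphi)H(\varphi)\ne0$. As $G\mathfrak p\subset\mathfrak a$, this solution is a zero of $\mathfrak p$. After enlarging $L$, give it a nontrivial norm extending that of $K$.

\emph{Step 2: deforming $x_1$.}
Take $J$ large enough for Lemma \ref{lem:indicial} at $\varphi$, applied to each $F_i$ in the unknown $x_i$ and to each $Q_i$ in every unknown it involves. Require also that $H(\psi)\ne0$ whenever $\psi\equiv\varphi\bmod t^J$. We claim that, for some $J'\ge J$, every $u\in U=\varphi_1+t^{J'}L[[t]]$ extends to a solution
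\[
\psi(u)=(u,\varphi_2,\dots,\varphi_q,\psi_{q+1},\dots,\psi_n)\equiv\varphi\bmod t^J.
\]

Choose integers $J=J_n\le J_{n-1}\le\dots\le J_q=J'$, each sufficiently large in terms of the previous one. Suppose that the first $i-1$ components have been found and agree with those of $\varphi$ modulo $t^{J_{i-1}}$. Then $F_i(\psi_1,\dots,\psi_{i-1},\varphi_i)$ has order at least $J_i+e$, where $e$ is the integer that Lemma \ref{lem:indicial} attaches to $F_i$. By that lemma we can remove its coefficients one at a time by adding terms $ct^j$ with $j\ge J_i$ to $\varphi_i$. This produces $\psi_i$. The resulting tuple is a zero of all the $F_i$ and not of $H$. It is thus a zero of $\mathfrak p\supset\ker\alpha$, which proves the claim. Fix one $\psi(u)$ for each $u$.

\emph{Step 3: the dependence on $u$.}
If $i>q$ and $Q_i$ does not involve $x_1$, then $\psi_i(u)=\varphi_i$. Indeed, any other value would change $Q_i$, by Lemma \ref{lem:indicial}.

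Suppose instead that $Q_i$ involves $x_1$. Let $(e,\chi)$ and $(e',\chi')$ be the data of the lemma for $Q_i$ in the unknowns $x_1$ and $x_i$. Let $u,\hat u\in U$, and let $\hat u-u$ have leading term $ct^j$. Pass from $\psi(u)$ to $\psi(\hat u)$ by changing first $x_1$ and then $x_i$. The two changes in $Q_i$ must cancel, and the first has leading term $c\chi(j)t^{j+e}$. Hence $\psi_i(\hat u)-\psi_i(u)$ has leading term $\kappa_{ij}\,c\,t^{j+e_i}$, where
\[
e_i=e-e',\qquad\kappa_{ij}=-\chi(j)/\chi'(j+e_i)\in L^\times.
\]
The same holds for $i=1$, with $e_1=0$ and $\kappa_{1j}=1$.

Write $u=\sum u_jt^j$. We have shown that each component $\psi_i(u)$ is either independent of $u$ or has the following form. Its coefficients of degree less than $J'+e_i$ are independent of $u$, and
\begin{equation}\label{eq:shape}
[t^{j+e_i}]\,\psi_i(u)=\kappa_{ij}u_j+\gamma_{ij}(u_{J'},\dots,u_{j-1})\qquad(j\ge J')
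\end{equation}
for some functions $\gamma_{ij}$.

\emph{Step 4: two points with the same tropicalization.}
Choose $\lambda\in L$ with $|\lambda|>1$, and define $u,\hat u\in U$ by
\[
u_{J'}=\hat u_{J'}=\lambda,\qquad u_{J'+1}=\lambda^D,\qquad\hat u_{J'+1}=\lambda^D+1,
\]
and $u_j=\hat u_j=\lambda^{D_j}$ for $j>J'+1$. Choose the positive integers $D,D_{J'+2},D_{J'+3},\dots$ successively, so large that for $j>J'$ the first term in \eqref{eq:shape} has strictly larger norm than the second, for all $i$ and for both $u$ and $\hat u$. Then $\trop\,\psi_i(u)=\trop\,\psi_i(\hat u)$ for every $i$.

The two solutions give points of $\Berk(A)$ with the same image under $\trop_\alpha$. These points are distinct, since they take the values $0$ and $1$ on $x_{1,J'+1}-x_{1,J'}^D\in B$.
\end{proof}

\end{document}
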